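\documentclass[leqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,slashed}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sT}{\mathscr{T}}
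\newcommand{\sU}{\mathscr{U}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\sw}{\mathfrak{sw}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\slD}{\slashed{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1.} \emph{#2}\smallskip}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}

\title{On the existence of harmonic $\Z_2$ spinors\\ along loops of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

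\begin{document}
\maketitle

\begin{abstract}
\noindent
On $3$--manifolds with $b_1>1$, Doan and Walpuski found an integer invariant of loops of parameters which detects singular harmonic $\Z_2$ spinors.
We extend their theorem to rational homology spheres and refine the integer to a Laurent polynomial.
On a $\Z_2$ homology sphere, every loop with non-zero polynomial carries a singular harmonic $\Z_2$ spinor.
This gives infinitely many independent cohomology classes in place of one.
The proof counts, modulo a prime $q$, solutions to the Seiberg--Witten equation of a linear quiver with $q-1$ nodes.
\end{abstract}

\section{Introduction}

Harmonic $\Z_2$ spinors are two-valued solutions of a Dirac equation.
Taubes \cite{Tau} singled them out because they describe the limits of divergent sequences in several gauge theories.
This article concerns those which arise from the Seiberg--Witten equation with two spinors in dimension three \cite{HW}.

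Let $M$ be a closed, connected, oriented $3$--manifold and $E$ an $\mathrm{SU}(2)$--bundle over $M$.
A \textbf{parameter} is a pair $\bp=(g,B)$ of a Riemannian metric and a connection $B\in\sA(E)$.
Let $\sP$ be the space of parameters with the $C^\infty$ topology.
A spin structure $\fs$ with spinor bundle $S_\fs$ determines a real rank four bundle $\bS_\fs=\Re(S_\fs\otimes E)$ with Dirac operator $\slD^\fs_\bp$.
We fix one spin structure and omit it from the notation.
Every $\bS_\fs$ is then of the form $\bS\otimes\fl_\fs$ for a Euclidean line bundle $\fl_\fs$ over $M$.

\begin{definition}
A \textbf{harmonic $\Z_2$ spinor} with respect to $\bp$ consists of a closed subset $Z\subsetneq M$, a Euclidean line bundle $\fl$ over $M\setminus Z$, and a section $\psi$ of $\bS\otimes\fl$ over $M\setminus Z$ with $\slD_\bp\psi=0$ and $\nabla\psi\in L^2$, whose norm extends to a H\"older continuous function on $M$ with zero set $Z$.
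It is \textbf{singular} if $\fl$ does not extend to $M$.
\end{definition}

Let $\sW^\fs\subset\sP$ be the set where $\slD_\bp^\fs$ is not invertible.
Let $\sW_b$ be the closed set of those $\bp$ for which some $\ker\slD^\fs_\bp$ has dimension at least two or contains a non-trivial spinor with a zero.
Doan and Walpuski \cite[Theorem 1.6]{DW} construct a non-zero class $\omega\in H^1(\sP\setminus\sW_b,\Z)$.
They prove that, if $b_1(M)>1$, then every generic loop on which $\omega$ is non-zero contains a parameter with a singular harmonic $\Z_2$ spinor.
They expect a variant of this for $b_1(M)\le 1$ \cite[Remark 1.9]{DW}.

Since then, He and Parker \cite{HP} have constructed singular harmonic $\Z_2$ spinors on every $M$ by gluing.
The deformation theory of Takahashi \cite{Tak} and Parker \cite{Par} describes the nearby parameters to which a regular example persists.
These results concern specially chosen parameters.
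They do not address the following question.

\begin{question}
Which homology classes of loops in $\sP\setminus\sW_b$ force the existence of a singular harmonic $\Z_2$ spinor?
\end{question}

We show that on homology spheres there are many more such classes than $\omega$ detects.
Choose $\mathrm{SU}(2)$--trivializations of $E$ and $S_\fs$.
A nowhere vanishing $\psi\in\Gamma(\bS_\fs)$ then defines a map $\psi/|\psi|\colon M\to S^3$, whose degree we denote by $d(\psi)$.
For $\bp\notin\sW^\fs$, let $\sign\slD^\fs_\bp\in\{\pm1\}$ be the parity of the spectral flow from a fixed parameter outside $\sW^\fs$ to $\bp$.
Away from $\sW_b$, the set $\sW^\fs$ is a closed hypersurface \cite[Proposition 9.2]{DW}.
The degree of the harmonic spinor is locally constant on it, and $\sign\slD^\fs_\bp$ distinguishes its two sides.

\begin{definition}\label{Def_Omega}
Let $(\bp_s)$ be a loop in $\sP\setminus\sW_b$, or a path with ends outside $\sW^\fs$, which meets $\sW^\fs$ transversely at the times $s_1,\dots,s_N$.
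Let $\psi_j$ span the kernel at time $s_j$, and let $\varsigma_j$ be the value of $\sign\slD^\fs_{\bp_s}$ just after $s_j$.
Set
\[
\Omega_\fs(\bp_s)=\sum_{j=1}^N\varsigma_j\,(-t)^{d(\psi_j)}\in\Z[t^{\pm1}].
\]
\end{definition}

The coefficients of $\Omega_\fs$ are intersection numbers.
Hence $\Omega_\fs$ is a class in $H^1(\sP\setminus\sW_b,\Z[t^{\pm1}])$ and is defined on all continuous loops.
Other choices multiply it by a unit $\pm t^k$.
By \cite[Propositions 7.1 and 9.2]{DW},
\[
\omega=\sum_\fs\pm\,\Omega_\fs|_{t=1}.
\]

\begin{theorem}\label{Thm_Main}
Suppose that $H_1(M,\Z_2)=0$, and set $\Omega=\Omega_\fs$ for the unique spin structure $\fs$.
Every loop in $\sP\setminus\sW_b$ on which $\Omega$ is non-zero contains a parameter with a singular harmonic $\Z_2$ spinor.
The image of $\Omega\colon H_1(\sP\setminus\sW_b,\Z)\to\Z[t^{\pm1}]$ is the ideal generated by $1+t$; in particular, it has infinite rank.
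\end{theorem}

This is a special case of the following result.

\begin{theorem}\label{Thm_Rational}
Suppose that $b_1(M)=0$.
A loop $(\bp_s)$ in $\sP\setminus\sW_b$ contains a parameter with a singular harmonic $\Z_2$ spinor if, for some spin structure $\fs$, one of the following holds:
\begin{enumerate}
\item $\Omega_\fs(\bp_s)$ is non-zero at $t=1$. This is the case if $\omega(\bp_s)\ne0$.
\item $\Omega_\fs(\bp_s)\neq0$, and its order of vanishing at $t=1$ is smaller than that of $\Omega_{\fs'}(\bp_s)$ for every $\fs'\ne\fs$.
\end{enumerate}
The image of $(\Omega_\fs)_\fs$ on $H_1(\sP\setminus\sW_b,\Z)$ is $\bigoplus_\fs(1+t)\Z[t^{\pm1}]$.
\end{theorem}

\begin{remark}
Condition (1) gives the theorem of Doan and Walpuski for $b_1(M)=0$, without genericity.
The case $b_1(M)=1$ of their theorem needs no new idea.
Reducible solutions do not occur in their argument as long as the class of the perturbing $2$--form stays non-zero along the loop.
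\end{remark}

\begin{remark}
We do not know whether the polynomial refinement holds if $b_1(M)>0$.
If there are several spin structures, we do not know whether $\Omega_\fs(\bp_s)\ne0$ alone suffices.
Nor do we claim that the $\Omega_\fs$ account for all classes which force singular harmonic $\Z_2$ spinors.
\end{remark}

The proof rests on a degree theory for harmonic $\Z_2$ spinors with values in $\F_q[h]/(h^q)$, for large primes $q$; see Theorem~\ref{Thm_Degree}.
A gauge transformation of $E$ which raises $d(\psi)$ by one multiplies this degree by $e^h$.
The wall-crossing formula, Theorem~\ref{Thm_WallCrossing}, follows from this by formal arguments.
It requires neither a gluing theorem nor any regularity of $Z$.

To construct the degree, we replace the gauge group $\mathrm U(1)$ of the Seiberg--Witten equation with two spinors by $\mathrm U(r)$.
Divergent sequences still converge to harmonic $\Z_2$ spinors.
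The count of irreducible solutions must now be corrected by spectral flows at reducible solutions, and these corrections produce the factor $e^h$.
However, the spectral flows are ambiguous because $\pi_3(\mathrm U(r))\ne0$ for $r\ge2$.
We remove the ambiguity by coupling to further unitary groups, arranged in a chain of total length $q-1$.
This creates no new limits at infinity.
The ambiguity becomes the Cartan matrix of type $A_{q-1}$, which annihilates $(1,2,\dots,q-1)$ modulo $q$.

\begin{remark}
Correcting counts by spectral flow at reducibles is a well-established idea; see \cite{Lim1} for the Seiberg--Witten equation and \cite{BH,BZ} for higher rank Casson invariants.
Lim \cite{Lim2} combines two different gauge theories so that the ambiguities in their spectral flows cancel.
Linear quivers of the kind used here appear in the work of Gaiotto and Witten \cite{GW}.
Equation \eqref{Eq_Y} resembles the generating functions for linked holomorphic disks in \cite{EKL}.
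The expansion modulo $q$ is reminiscent of Ohtsuki's expansion of quantum invariants \cite{Oht}, but we neither use nor prove such a relation.
\end{remark}

\paragraph{Notation}
\begin{itemize}
\item From now on $b_1(M)=0$, and $n$ is the order of $H^2(M,\Z)$.
\item We fix a frame of $TM$ which induces the chosen spin structure. The Gram--Schmidt process then identifies the spinor bundles of all metrics. Clifford multiplication satisfies $\gamma(e^1)\gamma(e^2)=\gamma(e^3)$.
\item We write $\bar\gamma$ for Clifford multiplication by forms with values in a Lie algebra. It identifies $T^*M\otimes\mathfrak{su}(E)$ with the trace-free symmetric endomorphisms of $\bS_\fs$. Hence $b\mapsto\bar\gamma(b)\psi$ is a surjective bundle map if $\psi$ vanishes nowhere.
\item For a gauge transformation $u$ of $E$, we set $d(u)=d(u\psi)-d(\psi)$. Up to a universal sign, this is the degree of $u\colon M\to\mathrm{SU}(2)$.
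\end{itemize}

\section{A degree for harmonic $\Z_2$ spinors}

Fix a volume form and set $\sX=L^1(M,\Sym^2\bS)$, using the trace norm on the fibers.
A harmonic $\Z_2$ spinor is determined up to isomorphism by $Q_\psi=\psi\otimes\psi\in\sX$, and $\|Q_\psi\|=\int|\psi|^2$.
To break the scaling symmetry, we let the connection on $E$ depend on $Q_\psi$.

\begin{definition}
A \textbf{feedback} is a map $\beta\colon\sX\to\sA(E)$ which is a smooth function of finitely many integrals $\int\langle f_j,Q\rangle$ with $f_j\in\Gamma(\Sym^2\bS)$.
In a path of feedbacks, this function and the $f_j$ vary smoothly.
Set
\[
\fZ(g,\beta)=\{0\}\cup\{Q_\psi:\psi\text{ is a harmonic $\Z_2$ spinor with respect to }(g,\beta(Q_\psi))\}.
\]
A triple $(g,\beta,\sO)$ is \textbf{admissible} if $\sO\subset\sX$ is open and bounded and $\partial\sO\cap\fZ(g,\beta)=\varnothing$.
A \textbf{non-degenerate zero} of $(g,\beta)$ is a nowhere vanishing $\psi\in\Gamma(\bS_\fs)$ at which the map $\phi\mapsto\slD^\fs_{g,\beta(Q_\phi)}\phi$ vanishes and has invertible derivative.
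\end{definition}

Gauge transformations of $E$ act on admissible triples.
In $\F_q[h]/(h^q)$ we write $e^h=\sum_{k<q}h^k/k!$.

\begin{theorem}\label{Thm_Degree}
For every odd prime $q\nmid n$ and every $\kappa\in H^2(M,\Z)$, one can assign to each admissible triple elements
\[
\deg_q(g,\beta,\sO)\in\F_q[h]/(h^q)\quad\text{and}\quad\deg_\kappa(g,\beta,\sO)\in\Q
\]
such that the following hold:
\begin{enumerate}
\item Both are constant along paths $(g_s,\beta_s,\sO)$ of admissible triples.
\item Both are additive: if $\sO_1,\sO_2\subset\sO$ are disjoint open sets covering $\fZ(g,\beta)\cap\sO$, then the degree of $\sO$ is the sum of the degrees of $\sO_1$ and $\sO_2$.
\item Suppose that $0\notin\sO$. Then $\deg_\kappa$ is an integer and
\[
\deg_q=\pm\frac1n\Big(\sum_\kappa\deg_\kappa\Big)h\mod h^2.
\]
A gauge transformation $u$ of $E$ preserves $\deg_\kappa$ and multiplies $\deg_q$ by $e^{d(u)h}$.
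\item Suppose that $\fZ(g,\beta)\cap\sO=\{Q_\psi\}$ for a non-degenerate zero $\psi\in\Gamma(\bS_\fs)$. Then $\sum_\kappa\deg_\kappa$ is odd. If $2\kappa=0$, then $\deg_\kappa$ is odd precisely if $\kappa=c_1(\fl_\fs\otimes\CC)$.
\end{enumerate}
\end{theorem}

Denote by $\sU\subset\sP\setminus\sW_b$ the set of parameters without singular harmonic $\Z_2$ spinors.
A non-singular harmonic $\Z_2$ spinor is an element of some $\ker\slD_\bp^\fs$ \cite[Remark 1.3]{DW}.
For $\bp\in\sU$, therefore, every harmonic $\Z_2$ spinor vanishes nowhere.
If, in addition, $\bp$ lies on no wall $\sW^\fs$, then $\fZ(\bp)=\{0\}$, where the connection is regarded as a constant feedback.
In this case, let $N_q(\bp)$ and $N_\kappa(\bp)$ be the degrees of any ball centered at $0$.

\begin{theorem}\label{Thm_WallCrossing}
There are integers $c_{\fs,\kappa}$ and, for every odd prime $q\nmid n$, elements $w_{\fs,q}\in\F_q[h]/(h^q)$ with the following property.
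For every path $(\bp_s)_{s\in[0,1]}$ in $\sU$ whose ends lie on no wall,
\begin{align*}
N_q(\bp_1)-N_q(\bp_0)&=\sum_\fs w_{\fs,q}\cdot\Omega_\fs(\bp_s)|_{t=e^h},\\
N_\kappa(\bp_1)-N_\kappa(\bp_0)&=\sum_\fs c_{\fs,\kappa}\cdot\Omega_\fs(\bp_s)|_{t=1}.
\end{align*}
The integer $c_\fs=\sum_\kappa c_{\fs,\kappa}$ is odd, and $w_{\fs,q}=\pm c_\fs h/n$ modulo $h^2$.
If $2\kappa=0$, then $c_{\fs,\kappa}$ is odd precisely if $\kappa=c_1(\fl_\fs\otimes\CC)$.
\end{theorem}

The proof of Theorem~\ref{Thm_Degree} occupies Sections~\ref{Sec_Quiver}--\ref{Sec_Count}.
Sections~\ref{Sec_WallCrossing} and~\ref{Sec_Existence} use only its statement and Proposition~\ref{Prop_Holder}.

\section{The Seiberg--Witten equation of a linear quiver}\label{Sec_Quiver}

Fix an odd prime $q\nmid n$ and set $m=q-1$.
Let $V_0$ be either $E$, or the trivial line bundle $\CC$ with the product connection, or $0$.
Let $V_1,\dots,V_m$ be Hermitian vector bundles.
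A configuration $(\Phi,A)$ consists of unitary connections $A_i$ on $V_i$ for $1\le i\le m$ and spinors
\[
\Phi_i\in\Gamma(S\otimes\Hom(V_i,V_{i+1}))\quad\text{for}\quad0\le i<m.
\]
The moment map is defined by $\langle\mu(\Phi),\zeta\rangle=\frac12\langle\bar\gamma(\zeta)\Phi,\Phi\rangle$ for $\zeta\in\Lambda^2\otimes\bigoplus_{i\ge1}\mathfrak u(V_i)$.
If $V_0=E$, then $\Phi_0$ is a section of $\bS\otimes_\R V_1$.
We regard it as a real linear map $V_1\to\bS$ and set $Q(\Phi)=\Phi_0\Phi_0^T\in\sX$.
In the other two cases we set $Q(\Phi)=0$.

Given $(g,\beta)$ and $\eps>0$, we consider the equation
\begin{equation}\label{Eq_SW}
\sw(\Phi,A):=\big(-\slD_{A,B}\Phi,\ *(F_A-\mu(\Phi))\big)=0\quad\text{with}\quad B=\beta(\eps^2Q(\Phi)).
\end{equation}
For fixed $B$, the map $\sw$ is the $L^2$ gradient of a Chern--Simons--Dirac functional.
Thus $\sw$ is everywhere orthogonal to the gauge orbits.
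The Hessian for fixed $B$, extended by gauge fixing, is the self-adjoint elliptic operator
\begin{equation}\label{Eq_L}
L=\begin{pmatrix}-\slD_{A,B}&\\&\fd_A\end{pmatrix}+(\text{terms of order zero, linear in }\Phi),\qquad
\fd_A=\begin{pmatrix}*\mathrm d_A&\mathrm d_A\\ \mathrm d_A^*&0\end{pmatrix}.
\end{equation}
Under the identification $\Lambda^1\oplus\Lambda^0=\mathbf H$ given by the frame, the symbol of $\fd_A$ is left multiplication.
Hence $\fd_A$ and $\slD_{A,B}$ are Dirac operators with the same orientation convention, and they enter $L$ with opposite signs.

\section{Compactness}

We use the following regularity result of Li, Parise, and Zhang.
It holds because an integrated Weitzenb\"ock formula makes $\psi$ a local minimizer of the Dirichlet energy with a curvature term, so that the energy decay from \cite[Proposition 3.10]{DS} applies.

\begin{prop}[{\cite[Corollaries 2.2 and 2.4, Proposition 2.5]{LPZ}}]\label{Prop_Holder}
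Let $\psi$ be a $W^{1,2}$ section of $\bS/\{\pm1\}$ with $\slD_\bp\psi=0$ almost everywhere.
Then
\[
\|\psi\|_{W^{1,2}}+\|\psi\|_{C^{0,\alpha}}\le c\|\psi\|_{L^2},
\]
with constants $\alpha,c>0$ which are locally uniform in $\bp$.
\end{prop}

The non-zero such $\psi$ are thus exactly the harmonic $\Z_2$ spinors, extended by zero over $Z$.
Suppose that $\bp_j\to\bp$ and that $\psi_j$ are harmonic $\Z_2$ spinors with respect to $\bp_j$, bounded in $L^2$.
By Arzel\`a--Ascoli and interior elliptic estimates, a subsequence converges uniformly to zero or to a harmonic $\Z_2$ spinor with respect to $\bp$.
If the limit vanishes nowhere, then so do almost all terms of the subsequence.
In particular, $\sU$ is open.

\begin{prop}\label{Prop_Compactness}
Fix the bundles $V_i$ and let $(g,\beta)$ vary in a path.
Let $(\Phi^j,A^j)$ be solutions of \eqref{Eq_SW} for $(g_j,\beta_j,\eps_j)\to(g,\beta,\eps)$, such that $Q_j=\eps_j^2Q(\Phi^j)$ is bounded in $\sX$.
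\begin{enumerate}
\item If $\eps>0$, then a subsequence converges in $C^\infty$ up to gauge transformations.
\item If $\eps=0$, then a subsequence of $(Q_j)$ converges in $\sX$ to an element of $\fZ(g,\beta)$.
\end{enumerate}
\end{prop}

\begin{proof}
After passing to a subsequence, the connections $\beta_j(Q_j)$ converge in $C^\infty$.
The Weitzenb\"ock formula gives
\[
\tfrac12\Delta|\Phi|^2+|\nabla_A\Phi|^2+2|\mu(\Phi)|^2\le c|\Phi|^2.
\]
Integration and the mean value inequality yield
\begin{equation}\label{Eq_Apriori}
\|\Phi\|_{L^\infty}+\|\nabla_A\Phi\|_{L^2}+\|\mu(\Phi)\|_{L^2}\le c\|\Phi\|_{L^2}.
\end{equation}
By Proposition~\ref{Prop_MomentMap} and homogeneity, $|\Phi|^2\le c(\tr Q(\Phi)+|\mu(\Phi)|)$.
Together with \eqref{Eq_Apriori}, this gives $\|\Phi\|_{L^2}^2\le c(1+\|Q(\Phi)\|)$.
In case (1), $\Phi^j$ and $F_{A^j}$ are therefore uniformly bounded.
Uhlenbeck's theorem \cite{Uhl} and elliptic bootstrapping prove (1).

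In case (2), we may assume that $V_0=E$.
Set $\Psi_j=\eps_j\Phi_0^j$, so that $Q_j=\Psi_j\Psi_j^T$.
By \eqref{Eq_Apriori}, $\eps_j\Phi^j$ is bounded in $L^\infty$, its covariant derivative is bounded in $L^2$, and $\mu(\eps_j\Phi^j)\to0$ in $L^2$.
Since $|\nabla Q_j|\le2|\Psi_j||\nabla\Psi_j|$, both $Q_j$ and $Q_j/\sqrt{\tr Q_j}$ are bounded in $W^{1,2}\cap L^\infty$.
Pass to a subsequence along which $Q_j\to Q$ and $\mu(\eps_j\Phi^j)\to0$ almost everywhere.
By Proposition~\ref{Prop_MomentMap}, $Q$ has rank at most one; that is, $Q=\psi\psi^T$ for a section $\psi$ of $\bS/\{\pm1\}$.
The map $\pm\psi\mapsto\psi\psi^T/|\psi|$ is a bi-Lipschitz embedding, so $\psi\in W^{1,2}$.

It remains to verify the Dirac equation.
Let $P_k$ be a weak $L^2$ limit of $(\nabla_k\Psi_j)\Psi_j^T$ for $k=1,2,3$.
Then
\[
\sum_k\gamma(e^k)P_k=0,\qquad P_k+P_k^T=\nabla_kQ,\qquad P_k(\tr Q-Q)=0.
\]
The last identity holds because $|\Psi_j^T(\tr Q_j-Q_j)|^2=\tr\big(Q_j(\tr Q_j-Q_j)^2\big)$ tends to zero in $L^1$.
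Where $\psi\ne0$, this identity says that $P_k=\phi_k\psi^T$ for some $\phi_k$.
The second identity then gives $\phi_k=\nabla_k\psi$, and the first gives $\slD\psi=0$.
Almost everywhere on $\{\psi=0\}$ we have $\nabla\psi=0$.
The limiting connection is $\beta(Q)$, so $Q\in\fZ(g,\beta)$ by Proposition~\ref{Prop_Holder}.
\end{proof}

\section{Reducible solutions and the spectral flow}

\subsection{Labeled configurations}

We equip configurations with frames at a base point $x_0\in M$.
This replaces their non-abelian stabilizers by tori.

Set $\bL=\{1,\dots,m\}^2$.
Its elements are called \textbf{labels}, and $\nu(\ell)$ denotes the first coordinate of $\ell\in\bL$.
We add two further labels $\se$ and $\sfc$.
A \textbf{type} is a non-empty subset $I\subset\bL\cup\{\se,\sfc\}$ containing at most one of $\se$ and $\sfc$.
It is \textbf{unframed} if it contains neither.
Set $V_0=E$ if $\se\in I$, $V_0=\CC$ if $\sfc\in I$, and $V_0=0$ otherwise.
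Let $r_0(I)$ be the rank of $V_0$.
For $i\ge1$, let $r_i(I)$ be the number of $\ell\in I\cap\bL$ with $\nu(\ell)=i$; in particular, $r_{m+1}=0$.

Let $X_I$ be the set of isomorphism classes of the following data:
\begin{itemize}
\item Hermitian bundles $V_i$ of rank $r_i(I)$ for $1\le i\le m$,
\item a configuration $(\Phi,A)$ of class $W^{3,2}$, and
\item for each $i\geq1$, a unitary basis of $V_i|_{x_0}$ indexed by the $\ell\in I$ with $\nu(\ell)=i$.
\end{itemize}
There are finitely many choices of bundles, and the gauge group acts freely on the remaining data.
Thus $X_I$ is a Hilbert manifold.
The torus $T^I=\mathrm U(1)^I$ acts on $X_I$ by rotating the basis vectors, the factor of $\se$ or $\sfc$ acting on $V_0$ by scalars.
The diagonal circle acts trivially.

Direct sum gives embeddings $X_J\times X_{J'}\to X_{J\sqcup J'}$.
A point is \textbf{irreducible} if it is not a direct sum.
An element of $T^I$ fixes $x$ if and only if it is induced by a parallel automorphism, and the eigenbundles of this automorphism split $x$.
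Hence every $x$ is uniquely a direct sum of irreducibles, and its stabilizer is the product of their diagonal circles.

Let $\sT_k$ be the space of $W^{k,2}$ variations of $(\Phi,A)$.
Let $\sZ_k$ be the space of $W^{k,2}$ sections of $\bigoplus_{i\ge1}\mathfrak u(V_i)$, and $\fg$ the fiber of this bundle at $x_0$.
The infinitesimal gauge action $\bd\colon\sZ_{k+1}\to\sT_k\oplus\fg$ is injective with closed range.
For $k=3$ its cokernel is $T_xX_I$.
For $k=2$ the cokernels form a Hilbert bundle $\sE\to X_I$, and the inclusion $T_xX_I\to\sE_x$ is compact.
The pair $(\sw,0)$ defines a $T^I$--equivariant Fredholm section of $\sE$, again denoted by $\sw$.

\subsection{Perturbations}

Let $(g_s,\beta_s,\sO)$, $s\in[0,1]$, be a possibly constant path of admissible triples, and let $\eps_s>0$ be sufficiently small.
By Proposition~\ref{Prop_Compactness}(2), no solution of a type containing $\se$ has $\eps_s^2Q(\Phi)\in\partial\sO$.
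Let $K_I\subset[0,1]\times X_I$ be the set of solutions of \eqref{Eq_SW}, subject to $\eps_s^2Q(\Phi)\in\sO$ if $\se\in I$.
It is compact by Proposition~\ref{Prop_Compactness}(1).
A direct sum lies in $K_{J\sqcup J'}$ if and only if its summands lie in $K_J$ and $K_{J'}$.

\begin{definition}
A \textbf{perturbation} is a collection $v=(v_I)$ of smooth, $s$--dependent, $T^I$--invariant vector fields on $X_I$, defined near $K_I$, such that
\begin{equation}\label{Eq_Additive}
v_{J\sqcup J'}(x\oplus x')=v_J(x)\oplus v_{J'}(x').
\end{equation}
Perturbations are always assumed to be small in $C^1$, as measured in finitely many fixed charts.
\end{definition}

Since $v$ need not be a gradient, we allow a drift along the torus orbits and consider
\begin{equation}\label{Eq_Perturbed}
\sw(x)+v_I(x)=\tau\cdot x\quad\text{with}\quad\tau\in\operatorname{Lie}T^I,\quad\sum_\ell\tau_\ell=0,\quad|\tau|\le1.
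\end{equation}
Denote by $P\colon T_xX_I\to\sE_x$ the derivative of $\sw+v_I-\tau$ at a solution.
We will repeatedly use the following consequence of the Implicit Function Theorem and equivariance:
\begin{itemize}
\item[$(*)$] Suppose that a subtorus $T'$ fixes $x$ and that $P$ is invertible on the sum of the non-trivial weight spaces of $T'$. Then all nearby solutions, for nearby $s$ and $v$, are fixed by $T'$.
\end{itemize}

Fredholm maps are locally proper.
We can therefore fix closed invariant neighborhoods $U_I$ of $K_I$ on which $(s,x,\tau)\mapsto\sw(x)-\tau\cdot x$ is proper.
If $\se\in I$, we take $U_I$ inside the set where $\eps_s^2Q(\Phi)\in\sO$.
Only solutions in $U_I$ will be considered.

\begin{definition}
A \textbf{monopole} $a$ of type $I_a$ is a $T^{I_a}$--orbit of irreducible solutions of \eqref{Eq_Perturbed}.
Two monopoles are \textbf{disjoint} if their types are.
\end{definition}

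At the direct sum of two disjoint monopoles, $P$ splits as $P_a\oplus P_b\oplus P_{ab}$.
Here $P_{ab}$ acts on the normal space of $X_{I_a}\times X_{I_b}$.
It is linear for the complex structure defined by the diagonal circle of $T^{I_a}$.
Changing $\tau$ by an infinitesimal stabilizer adds an imaginary constant to $P_{ab}$.

\begin{prop}\label{Prop_Small}
The set of solutions $(s,x,\tau)$ of \eqref{Eq_Perturbed} is compact.
As $v\to0$, the solutions approach $K_I$.
Moreover, the drifts $\tau$ of all monopoles and the imaginary eigenvalues of all $P_{ab}$ tend to zero.
\end{prop}

\begin{proof}
As a section of $\sE$, $v_I$ is a compact perturbation.
Hence compactness follows from properness.
For $v=0$, orthogonality of $\sw$ to the gauge orbits shows that \eqref{Eq_Perturbed} means $\sw(x)=0$ and $\tau\cdot x=0$.
This gives the second assertion.

Consider such a solution for $v=0$.
The derivative of $Q$ vanishes on the non-trivial weight spaces of the stabilizer of $x$.
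On these spaces, the derivative of $\sw$ is thus induced by the symmetric Hessian for fixed $B$, and has real spectrum.
If $\tau\ne0$, then $(*)$ applies to the torus generated by $\tau$.
Hence $(x,\tau)$ is not a limit of irreducible solutions.
Finally, each $P_{ab}$ is close to a member of a compact family of such operators.
Their resolvents are uniformly bounded on the imaginary axis outside any neighborhood of $0$.
\end{proof}

In particular, the bound $|\tau|\le1$ is never attained by a monopole, and every limit of monopoles is a direct sum of monopoles.
We call $a$ \textbf{non-degenerate} if $P_a$ is invertible modulo the tangent space to the orbit.
We call $P_{ab}$ \textbf{hyperbolic} if it has no imaginary eigenvalue.

\subsection{Signs and linking numbers}

Let $\bd^\dagger$ be the formal adjoint of $\bd$ for the $W^{2,2}$ inner products defined by the connections.
Its kernel is a complement to $\im\bd$, and we use it to represent $T_xX_I$ and $\sE_x$.
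Set
\[
\hat P=P\oplus\begin{pmatrix}0&\bd\\ \bd^\dagger&0\end{pmatrix}\quad\text{on}\quad\ker\bd^\dagger\oplus(\im\bd\oplus\sZ)=\sT\oplus\fg\oplus\sZ.
\]
The second summand is invertible and has real spectrum.
As a map $W^{3,2}\to W^{2,2}$, the operator $\hat P$ is a compact perturbation of $L\oplus0_\fg$, with $L$ as in \eqref{Eq_L}.
The construction is continuous and compatible with direct sums.

The symbol of $L$ is linear for the complex structure $\mathbf J$ which is the given one on spinors and is right multiplication by $i$ on $\Lambda^1\oplus\Lambda^0=\mathbf H$.
Choose an invertible, $\mathbf J$--linear compact perturbation $L'$ of $L$.
For an invertible compact perturbation $G$ of $L\oplus0_\fg$, let $\sign G$ be the Leray--Schauder degree of $G\circ(L'\oplus1_\fg)^{-1}$.
This is independent of $L'$, locally constant, and multiplicative under direct sums.
It equals $+1$ on complex linear operators acting on the normal space at $a\oplus b$, because there $L'$ can be chosen linear for both of the commuting complex structures.

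\begin{definition}
The \textbf{sign} of a non-degenerate monopole is $\sign(a)=\sign(\hat P_a+\Pi)$, where $\Pi$ is a projection onto the tangent space to the orbit.
\end{definition}

The bundles $V_i^{\oplus n}$ have $c_1=0$ and are therefore trivial.
A \textbf{marking} of a monopole is a homotopy class of trivializations of $V_i^{\oplus n}$ for $1\le i\le m$.
The bundle $V_0$ always carries its fixed trivialization.
Markings can be added and can be continued along paths.

Let $a$ and $b$ be disjoint marked monopoles with $P_{ab}$ hyperbolic.
Then $\hat P_{ab}^{\oplus n^2}$ is a compact perturbation of the off-diagonal part of $L\oplus0_\fg$ at $a^{\oplus n}\oplus b^{\oplus n}$, and the markings make this a configuration on trivial bundles.
As a reference, take the same operator for a fixed metric, the product connections, and $\Phi=0$, shifted by a fixed small positive constant.
The operators in question form a family over a contractible space.
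Each has finitely many eigenvalues in any vertical strip, being a relatively compact perturbation of a self-adjoint elliptic operator.
Thus there is a well-defined complex spectral flow, which counts eigenvalues crossing the imaginary axis from left to right.

\begin{definition}
The \textbf{linking number} $\lk(a,b)\in n^{-2}\Z$ is $n^{-2}$ times the spectral flow from the reference operator to $\hat P_{ab}^{\oplus n^2}$.
\end{definition}

Since $P_{ba}$ is the complex conjugate of $P_{ab}$, the linking number is symmetric.
The definition also applies to direct sums of monopoles, and $\lk(a\oplus a',b)=\lk(a,b)+\lk(a',b)$.
For $1\le i\le m$, set
\[
C_i(I)=2r_i(I)-r_{i-1}(I)-r_{i+1}(I).
\]

\begin{prop}\label{Prop_Ambiguity}
\leavevmode
\begin{enumerate}
\item Changing the marking of $a$ on $V_i^{\oplus n}$ adds $k\,C_i(I_b)$ to $\lk(a,b)$, where $k\in n^{-1}\Z$ is independent of $b$.
\item Suppose that $\se\in I_a$. Applying a gauge transformation $u$ of $E$ to $a$ and to the data defining it adds $\pm d(u)\,r_1(I_b)$ to $\lk(a,b)$, with a universal sign.
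\end{enumerate}
\end{prop}

\begin{proof}
As Clifford modules, $\bar S\cong S$ and $(\Lambda^1\oplus\Lambda^0)\otimes\CC\cong S\oplus S$.
By \eqref{Eq_L}, up to terms of order zero, the off-diagonal part of $L$ at $a\oplus b$ is therefore the sum of
\[
+\slD\ \text{ on }\ \bigoplus_{i\ge1}S^{\oplus2}\otimes\Hom(V_i^b,V_i^a)
\qquad\text{and}\qquad
-\slD\ \text{ on }\ \bigoplus_{|i-j|=1}S\otimes\Hom(V_j^b,V_i^a).
\]
The spectral flow from a twisted Dirac operator to its conjugate by a gauge transformation is an index on the mapping torus \cite[Section 7]{APS}.
Up to a universal sign, it is the integral over $S^1\times M$ of $\mathrm{ch}_2$ of the twisting bundle.
In (1), let $nk$ be this signed integral for the mapping torus of the change of trivialization of $(V_i^a)^{\oplus n}$.
The total spectral flow is $nk\cdot n\,C_i(I_b)$.
In (2), the integral for $E^{\oplus n}$ is $\pm n\,d(u)$, and only the summand with $(i,j)=(0,1)$ contributes.
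\end{proof}

\section{Transversality for paths}

A perturbation is \textbf{regular} at $s$ if, at time $s$, every monopole is non-degenerate and every $P_{ab}$ is hyperbolic.
By $(*)$, monopoles then do not accumulate at reducible points, so there are finitely many.

\begin{prop}\label{Prop_Transversality}
Every perturbation can be approximated by one which is regular except at finitely many times in $(0,1)$, at each of which exactly one of the following events occurs:
\begin{enumerate}
\item Two monopoles of the same type, with opposite signs and the same linking numbers, are created or annihilated.
\item For one pair of disjoint monopoles, $\lk(a,b)$ increases by one, after reversing $s$ if necessary. At the same time, a monopole $c$ of type $I_a\sqcup I_b$ either emerges from $a\oplus b$ with $\sign(c)=-\sign(a)\sign(b)$, or disappears into $a\oplus b$ with $\sign(c)=\sign(a)\sign(b)$. With the direct sum marking, $\lk(c,\cdot)=\lk(a,\cdot)+\lk(b,\cdot)$.
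\end{enumerate}
Apart from this, monopoles vary continuously, with constant signs and linking numbers.
If the given perturbation is regular at $s=0$ and $s=1$, then it need not be changed there.
\end{prop}

\begin{proof}
Order the types compatibly with inclusion and proceed by induction.
An event belongs to the type $I$ if the monopoles created or annihilated have type $I$.
Suppose that the earlier types have been treated, and let $\Sigma$ be the finite set of times of their events.

\step{1}{We adjust $v_I$ so that \eqref{Eq_Additive} holds again.}

The changes made so far prescribe a small invariant vector field $\delta v$ on the union of the submanifolds $X_J\times X_{J'}\subset X_I$, consistently on intersections.
We have to extend it.
A neighborhood of an orbit with stabilizer $T'$ is modeled on $T^I\times_{T'}W$ for a representation $W$.
The submanifolds through this orbit correspond to sums of weight spaces of $W$.
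The projections $\pi_1,\dots,\pi_k$ onto these sums commute.
Regard invariant vector fields as equivariant maps on $W$, and let $\pi_j^*$ be precomposition with $\pi_j$.
Then $\big(1-\prod_j(1-\pi_j^*)\big)\delta v$ involves only the prescribed values and extends them.
We patch these extensions with an invariant partition of unity.
The result depends linearly and continuously on $\delta v$.

We remain free to add to $v_I$ any invariant vector field which vanishes on the reducible points.

\step{2}{We treat the monopoles of type $I$ near reducible points.}

For each splitting $I=J\sqcup J'$, consider the pairs $(a,b)$ of simultaneous monopoles of these types.
Together with their limits, they form a compact $1$--manifold, because the events of $J$ and $J'$ occur at different times.
A boundary point with $s\in(0,1)$ has the form $(a'\oplus a'',b)$, up to order.
There $P_{ab}$ is the sum of imaginary shifts of $P_{a'b}$ and $P_{a''b}$.
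These are hyperbolic, because the only event at this time concerns $(a',a'')$.

Near any other point of the $1$--manifold, the reducible locus is $X_J\times X_{J'}$.
Adding a cut-off linear function of the normal coordinate to $v_I$ changes $P_{ab}$ by an arbitrary complex linear operator of finite rank.
For complex linear operators, having an imaginary eigenvalue is a condition of codimension one.
Having more than one, counted with algebraic multiplicity, has higher codimension.
We can thus arrange that hyperbolicity fails at only finitely many points, at distinct times outside $\Sigma\cup\{0,1\}$.
We can also arrange that, at each such time $s_0$, a single simple eigenvalue $\lambda(s)$ crosses the imaginary axis transversely.
Say $\Re\lambda'(s_0)>0$, so that $\lk(a,b)$ increases by one.

At time $s_0$ both $a$ and $b$ are non-degenerate.
Equivariant Lyapunov--Schmidt reduction to the eigenspace turns \eqref{Eq_Perturbed} into an equation $z\,f(s,\theta,|z|^2)=0$ for $z\in\CC$.
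Here $\theta\in\R$ is the component of $\tau$ along the stabilizer, and $f(s,\theta,0)$ agrees with $\lambda(s)-i\theta$ to first order at the crossing.
Solving the imaginary part of $f=0$ for $\theta$ leaves the equation of a Hopf bifurcation:
\[
\Re\lambda'(s_0)(s-s_0)+\varrho|z|^2+\text{higher order terms}=0.
\]
Adding a cubic function of the normal coordinate to $v_I$ makes $\varrho\ne0$.
The nearby irreducible solutions then form one arc of non-degenerate monopoles $c$.
This arc lies over $s>s_0$ if $\varrho<0$, and over $s<s_0$ if $\varrho>0$.
The angular direction in $\CC$ is tangent to the orbit of $c$, and in the radial direction the reduced derivative is $2\varrho|z|^2$ to leading order.
The other normal directions are complex.
Hence $\sign(c)=\sign(\varrho)\sign(a)\sign(b)$.
This is event (2).

Monopoles of type $I$ accumulate at no other reducible solution.
For two summands with $P_{ab}$ hyperbolic, this follows from $(*)$.
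If there are three or more summands, then by induction at most one pair fails to be hyperbolic.
We then apply $(*)$ to the diagonal circle of a summand outside this pair.

\step{3}{We treat the remaining monopoles of type $I$.}

Outside the arcs from Step 2, they lie in a compact subset of the irreducible locus.
There $T^I/\mathrm U(1)$ acts freely.
On the quotient, \eqref{Eq_Perturbed} describes the zeros of a path of Fredholm sections of index zero, which we can perturb freely.
By the Sard--Smale theorem, we can make the zero set a $1$--manifold on which $s$ is a Morse function.
We can take its critical values to be distinct and different from $0$, $1$, and all times found so far.
The critical points are events (1).

This completes the induction.
Since events occur at distinct times, all operators $P_{ab}$ except the one named in (2) stay hyperbolic through an event.
The assertions about linking numbers follow from continuity and additivity.
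\end{proof}

\section{Counting solutions}\label{Sec_Count}

Let $\sR$ be the quotient of $\F_q[y_\ell:\ell\in\bL]$ by the squares $y_\ell^2$, the monomials of degree $q$, and the relations
\begin{equation}\label{Eq_Relations}
\sum_{\nu(\ell)=i}y_\ell=i\,h\quad\text{for }1\le i\le m,\qquad\text{where}\quad h:=\sum_{\nu(\ell)=1}y_\ell.
\end{equation}
Let $\fm$ be the ideal generated by the $y_\ell$.
Since $\fm^q=0$, the exponential is a homomorphism $\fm\to1+\fm$.
For $I\subset\bL$, set $y^I=\prod_{\ell\in I}y_\ell$ and
\[
\rho(y^I)=\prod_{i=1}^m\frac{(m-r_i(I))!}{m!}\,(i\,h)^{r_i(I)}\in\F_q[h]/(h^q).
\]
There are $m-r_i(I)$ labels $\ell\notin I$ with $\nu(\ell)=i$.
Hence $\rho\big(y^I\sum_{\nu(\ell)=i}y_\ell\big)=i\,h\,\rho(y^I)$; if $r_i(I)=m$, both sides vanish.
Therefore $\rho$ defines an $\F_q[h]$--linear map $\sR\to\F_q[h]/(h^q)$ with $\rho(1)=1$ and $\rho(\fm^k)\subset(h^k)$.

Fix an admissible triple, a small $\eps$, a regular perturbation, and markings of all monopoles.
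Because $b_1(M)=0$, the monopoles of type $\{\ell\}$ for $\ell\in\bL$ are small deformations of the $n$ flat line bundles.
They all have the same sign $\sigma_0$.
There is one monopole of type $\{\sfc\}$.
There is one of type $\{\se\}$ if $0\in\sO$, and none otherwise.
These two have sign $+1$.

We seek elements $z_\ell\in\fm$ for $\ell\in\bL$ and a weight $Y_a\in\sR$ for every monopole $a$ such that
\begin{gather}
Y_a=\sign(a)\prod_{\ell\in I_a\cap\bL}z_\ell\cdot\exp\Big(\sum_b\lk(a,b)\,Y_b\Big),\label{Eq_Y}\\
\sum_{b:\,\ell\in I_b}Y_b=y_\ell.\label{Eq_z}
\end{gather}
In both sums $b$ runs over \emph{unframed} monopoles, and in \eqref{Eq_Y} only over those disjoint from $a$.
Linking numbers make sense in $\F_q$ because $q\nmid n$.

Substituting \eqref{Eq_Y} into \eqref{Eq_z} gives an equation of the form $z_\ell\cdot(\sigma_0n+\text{an element of }\fm)=y_\ell$.
Solving order by order in $\fm$ shows that the system has a unique solution, and that $z_\ell\in y_\ell\sR$.
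Since $y_\ell^2=0$, we may add to the exponent in \eqref{Eq_Y} any multiple of $Y_b$ for an unframed $b$ which is not disjoint from $a$.
Set
\[
G_\se=\sum_{\se\in I_a}Y_a,\qquad G_\sfc=\sum_{\sfc\in I_a}Y_a\in1+\fm,\qquad\deg_q(g,\beta,\sO)=\rho\big(G_\se/G_\sfc^2\big).
\]

\begin{prop}\label{Prop_Markings}
$G_\se/G_\sfc^2$ does not depend on the markings.
\end{prop}

\begin{proof}
By \eqref{Eq_z} and \eqref{Eq_Relations}, the sum of $r_i(I_b)Y_b$ over all unframed $b$ is $i\,h$ for $0\le i\le m$.
For $i=m+1=q$ it is $0$, which again equals $i\,h$.
Consequently,
\begin{equation}\label{Eq_Cartan}
\sum_bC_i(I_b)\,Y_b=\big(2i-(i-1)-(i+1)\big)h=0\quad\text{for}\quad1\le i\le m.
\end{equation}

Change the marking of one monopole $a_0$ on $V_i^{\oplus n}$.
By Proposition~\ref{Prop_Ambiguity}(1) and \eqref{Eq_Cartan}, the right-hand side of \eqref{Eq_Y} for $a_0$ is unaffected.
If $a_0$ is not unframed, then it occurs in no other equation and we are done.

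If $a_0$ is unframed, then the exponent for every other $a$ gains $k\,C_i(I_a)Y_{a_0}$.
Since $C_i(I_a)=\sum_{\ell\in I_a}C_i(\{\ell\})$, replacing $z_\ell$ by $z_\ell\exp(-k\,C_i(\{\ell\})Y_{a_0})$ cancels the contribution of every $\ell\in\bL$.
This replacement does not alter $z_\ell$ for $\ell\in I_{a_0}$.
The new system is thus solved with the same unframed weights.
The sums $G_\se$ and $G_\sfc$ are multiplied by $\exp(k\,C_i(\{\se\})Y_{a_0})$ and $\exp(k\,C_i(\{\sfc\})Y_{a_0})$ respectively.
The assertion follows from $C_i(\{\se\})=2C_i(\{\sfc\})$.
\end{proof}

\begin{prop}\label{Prop_Events}
The events in Proposition~\ref{Prop_Transversality} change neither $G_\se$ nor $G_\sfc$.
\end{prop}

\begin{proof}
In event (1), the two monopoles have opposite weights, which cancel in every sum.
In event (2), we may formally insert such a cancelling pair, and so assume that $c$ emerges with sign $-\sign(a)\sign(b)$.

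Suppose first that $a$ and $b$ are unframed.
We claim that the new system is solved by
\[
Y_a'=Y_a+Y_aY_b,\qquad Y_b'=Y_b+Y_aY_b,\qquad Y_c'=-Y_aY_b,
\]
with the $z_\ell$ and all other weights unchanged.
Equation \eqref{Eq_z} holds because $Y_a'+Y_c'=Y_a$ and $Y_b'+Y_c'=Y_b$.
For a monopole disjoint from $c$, the exponent in \eqref{Eq_Y} is unchanged because $\lk(c,\cdot)=\lk(a,\cdot)+\lk(b,\cdot)$.
For a monopole not disjoint from $c$, multiples of $Y_aY_b$ in the exponent have no effect.
What remains is the increase of $\lk(a,b)$.
It multiplies the right-hand side for $a$ by $\exp(Y_b)=1+Y_b$, and that for $b$ by $1+Y_a$.
Finally, the equation for $c$ is minus the product of the old equations for $a$ and $b$.
This proves the claim, and no term of $G_\se$ or $G_\sfc$ has changed.

If $I_a$ contains $\se$ or $\sfc$, then the unframed system is unchanged.
The same computation gives $Y_a'=Y_a+Y_aY_b$ and $Y_c'=-Y_aY_b$, whose sum is $Y_a$.
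\end{proof}

To define $\deg_\kappa$, choose $\ell$ with $\nu(\ell)=1$.
Let $b_\kappa$ be the monopole of type $\{\ell\}$ with $c_1(V_1)=\kappa$.
Its marking can be fixed once and for all, since every map $M\to\mathrm U(1)$ is null-homotopic.
Let $o$ be the monopole of type $\{\se\}$, and set
\[
\deg_\kappa(g,\beta,\sO)=\sum_{I_a=\{\se,\ell\},\ c_1(V_1)=\kappa}\sign(a)+\sigma_0\lk(o,b_\kappa),
\]
omitting the last term if $0\notin\sO$.
This is the count of solutions to the Seiberg--Witten equation with two spinors, corrected at the reducible.
Neither event changes it, and its definition involves only equations which are independent of $q$ and $\ell$.

\begin{proof}[Proof of Theorem~\ref{Thm_Degree}]
Regular perturbations exist by Proposition~\ref{Prop_Transversality}.
Any two sufficiently small choices of $\eps$ and $v$ can be joined by a path.
Propositions~\ref{Prop_Transversality}, \ref{Prop_Markings}, and~\ref{Prop_Events} therefore show that the degrees are well-defined and satisfy (1).

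In the situation of (2), Proposition~\ref{Prop_Compactness}(2) shows that for small $\eps$ no solution has $\eps^2Q(\Phi)\in\overline\sO\setminus(\sO_1\cup\sO_2)$.
The monopoles whose type contains $\se$ thus fall into two groups, while the others do not depend on $\sO$.
This proves (2).

Suppose that $0\notin\sO$.
Then $\deg_\kappa$ is a signed count, and hence an integer.
Modulo $\fm^2$, we have $z_\ell=\sigma_0y_\ell/n$, and only the types $\{\se,\ell\}$ contribute to $G_\se$.
These types have no irreducible points unless $\nu(\ell)=1$.
Therefore $G_\se=\sigma_0n^{-1}(\sum_\kappa\deg_\kappa)h$ modulo $\fm^2$.

Given a gauge transformation $u$ of $E$, use it to transport the $v_I$ with $\se\in I$, and keep the other $v_I$.
This gives a sign-preserving bijection between monopoles, so $\deg_\kappa$ is preserved.
By Proposition~\ref{Prop_Ambiguity}(2), every term of $G_\se$ is multiplied by
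\[
\exp\Big(\pm d(u)\sum_br_1(I_b)Y_b\Big)=e^{\pm d(u)h}.
\]
If the universal sign is negative, we compose $\deg_q$ with the automorphism $h\mapsto-h$.
This proves (3).

For (4), consider the involution $(V_1,\Phi,A)\mapsto(\bar V_1,\bar\Phi,\bar A)$ on gauge equivalence classes of irreducible configurations of type $\{\se,\ell\}$.
It preserves $Q$ and the equation, and it reverses $c_1(V_1)$.
At a fixed point, $V_1=\fl\otimes\CC$ for a Euclidean line bundle $\fl$, the connection is the flat one, and $\Phi_0\in\Gamma(\bS\otimes\fl)$.
Hence the only fixed solution with $\eps^2Q(\Phi)\in\sO$ is $\Phi_0=\psi/\eps$, with $\fl=\fl_\fs$.

At this solution the gauge-fixed linearization splits.
On real spinors it is invertible, because $\psi$ is a non-degenerate zero.
On imaginary spinors and forms it does not involve the derivative of $\beta$, and equals
\[
\begin{pmatrix}-\slD&-\eps^{-1}\mathfrak a\\-\eps^{-1}\mathfrak a^*&\fd\end{pmatrix}\quad\text{with}\quad\mathfrak a(\alpha,\xi)=\bar\gamma(\alpha)\psi+\xi\psi.
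\]
As in \cite[Section 6, Step 3]{DW}, its square is $(\slD^2\oplus\fd^2)+\eps^{-2}|\psi|^2$ plus a term of order zero and size $O(\eps^{-1})$.
It is thus invertible for small $\eps$, and the fixed solution contributes $\pm1$.
The other solutions form a compact set on which the involution acts freely.
They can be made transverse equivariantly, after which they come in pairs with opposite $c_1(V_1)$.
This proves (4).
\end{proof}

\section{Proof of the wall-crossing formula}\label{Sec_WallCrossing}

Let $\psi\in\Gamma(\bS_\fs)$ be a non-degenerate zero of $(g,\beta)$, and set $B=\beta(Q_\psi)$.
The derivative at $\psi$ has the form $H=\slD^\fs_{g,B}+K$, where $K$ is a smoothing operator of finite rank.
The space of pairs $(\bp,K)$ is contractible.
Orientation transport in the determinant line bundle therefore extends $\sign\slD^\fs_\bp$ to a sign for every invertible operator $\slD_\bp^\fs+K$.

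The point $Q_\psi$ is isolated in $\fZ(g,\beta)$, uniformly along paths of non-degenerate zeros.
Indeed, by Proposition~\ref{Prop_Holder}, elements of $\fZ$ close to $Q_\psi$ in $\sX$ are uniformly close to it.
They thus come from sections of $\bS_\fs$ close to $\psi$, to which the Implicit Function Theorem applies.
We call the degrees of a small ball around $Q_\psi$ the \textbf{indices} of $\psi$.
By Theorem~\ref{Thm_Degree}(1) and (2), they are constant along paths of non-degenerate zeros.

\begin{prop}\label{Prop_Index}
There are $w_{\fs,q}$ and $c_{\fs,\kappa}$, satisfying the congruences in Theorem~\ref{Thm_WallCrossing}, such that every non-degenerate zero $\psi\in\Gamma(\bS_\fs)$ with $\sign H=(-1)^{d(\psi)}$ has the indices $e^{d(\psi)h}w_{\fs,q}$ and $c_{\fs,\kappa}$.
\end{prop}

\begin{proof}
First fix $(g,B,\psi)$ with $\psi$ nowhere vanishing and $\slD\psi=0$.
Every $K=\sum_j\phi_j\int\langle\chi_j,\cdot\rangle$ with smooth $\phi_j$ and $\chi_j$ arises from a feedback.
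Namely, choose $b_j$ and $f_j$ with $\bar\gamma(b_j)\psi=\phi_j$ and $2f_j\psi=\chi_j$, and set
\[
\beta(Q)=B+\sum_jb_j\int\langle f_j,Q-Q_\psi\rangle.
\]
This can be done smoothly in families.
Two feedbacks giving the same $B$ and $K$ are joined by a segment of such feedbacks.

If $\slD+K_0$ and $\slD+K_1$ are invertible, then $\slD+K_1=(\slD+K_0)(1+F)$ with $F$ smoothing and of finite rank.
If their signs agree, then $\det(1+F)>0$, and they are joined by a path of invertible operators of the same form.
Both signs occur, as one sees by taking $K$ to be an automorphism of $\ker\slD\ne0$.
For fixed $(g,B,\psi)$, the indices thus depend only on $\sign H$.

Nowhere vanishing sections of $\bS_\fs$ with the same degree are homotopic.
Since $b\mapsto\bar\gamma(b)\psi$ is surjective, any path $(g_s,\psi_s)$ can be completed by connections $B_s$, with given ends, which make $\psi_s$ harmonic.
Locally in $s$, we can keep $K$ fixed.
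Therefore the indices depend only on $\fs$, $d(\psi)$, and $\sign H$.

Define $w_{\fs,q}$ and $c_{\fs,\kappa}$ to be the indices for $d(\psi)=0$ and $\sign H=+1$.
The congruences follow from Theorem~\ref{Thm_Degree}(3) and (4).
A gauge transformation $u$ of $E$ adds $d(u)$ to $d(\psi)$.
It multiplies $\sign H$ by $(-1)^{d(u)}$, because the spectral flow from $\slD^\fs_{\bp}$ to $\slD^\fs_{u\cdot\bp}$ is $\pm d(u)$ by the index theorem.
The formula for general $d(\psi)$ now follows from Theorem~\ref{Thm_Degree}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_WallCrossing}]
Write $N$ and $\deg$ for either version of the invariants.
By Theorem~\ref{Thm_Degree}(1), $N$ is constant along paths in $\sU$ which avoid the walls.
The set $\sU$ is open, and within it the walls of different spin structures meet transversely \cite[Proposition 9.11]{DW}.
After a homotopy, the path thus meets one wall at a time, and it does so along segments from $\bp_-=(g,B-\eta b)$ to $\bp_+=(g,B+\eta b)$.
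Here $\ker\slD^\fs_{g,B}$ is spanned by a nowhere vanishing $\psi$ with $\|Q_\psi\|=1$, we have $\langle\bar\gamma(b)\psi,\psi\rangle_{L^2}\ne0$, and there are no other harmonic $\Z_2$ spinors along the segment, up to scaling.

Reversing the segment changes the sign of both sides of the formulae.
We may therefore assume that $\sign\slD^\fs_{\bp_+}=(-1)^{d(\psi)}$.
The segment then contributes $t^{d(\psi)}$ to $\Omega_\fs$.

Choose a smooth non-decreasing function $\vartheta$ which equals $-\eta$ on $(-\infty,\frac12]$, equals $\eta$ on $[2,\infty)$, and satisfies $\vartheta(1)=0$ and $\vartheta'(1)>0$.
Set
\[
\beta(Q)=B+\vartheta\Big(\int\tr Q\Big)\,b.
\]
Then $\fZ(g,\beta)=\{0,Q_\psi\}$.
Let $\sO_r\subset\sX$ be the ball of radius $r$ centered at $0$.
Linear homotopies to constant feedbacks give
\[
\deg(g,\beta,\sO_{1/2})=N(\bp_-)\quad\text{and}\quad\deg(g,\beta,\sO_2)=N(\bp_+).
\]

The derivative at $\psi$ is $H=\slD+K$ with $K=2\vartheta'(1)\,\bar\gamma(b)\psi\int\langle\psi,\cdot\rangle$.
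Pairing with $\psi$ shows that $\slD+\delta K$ is invertible for every $\delta>0$.
The numbers $\langle K\psi,\psi\rangle$ and $\langle\bar\gamma(b)\psi,\psi\rangle$ have the same sign.
For small $\delta$, the segment from $\slD+\delta K$ to $\slD+\delta\bar\gamma(b)$ thus consists of invertible operators.
Hence $\psi$ is a non-degenerate zero with $\sign H=\sign\slD^\fs_{\bp_+}=(-1)^{d(\psi)}$.
By additivity, $N(\bp_+)-N(\bp_-)$ is the index of $\psi$, which Proposition~\ref{Prop_Index} computes.
Summing over all crossings proves the theorem.
\end{proof}

\section{Proof of the existence theorems}\label{Sec_Existence}

\begin{proof}[Proof of Theorems~\ref{Thm_Main} and~\ref{Thm_Rational}]
Suppose that the loop $(\bp_s)$ contains no parameter with a singular harmonic $\Z_2$ spinor.
Then it lies in the open set $\sU$, and we may assume that its base point lies on no wall.
Write $\Omega_\fs(t)$ for its polynomials.
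By Theorem~\ref{Thm_WallCrossing},
\begin{equation}\label{Eq_Vanishing}
\sum_\fs c_{\fs,\kappa}\,\Omega_\fs(1)=0\quad\text{and}\quad\sum_\fs w_{\fs,q}\,\Omega_\fs(e^h)=0
\end{equation}
for every $\kappa$ and every odd prime $q\nmid n$.

Since $H^1(M,\Z)=0$, the map $\fs\mapsto c_1(\fl_\fs\otimes\CC)$ is a bijection onto the set of $\kappa$ with $2\kappa=0$.
Under this bijection, the square matrix $(c_{\fs,\kappa})_{2\kappa=0}$ is the identity modulo $2$.
It is thus invertible over $\Q$, and $\Omega_\fs(1)=0$ for every $\fs$.
This rules out condition (1).

Suppose that condition (2) holds for $\fs$.
Then there are $k\ge0$ and a non-zero integer $a$ such that, modulo $(t-1)^{k+1}$, we have $\Omega_\fs=a(t-1)^k$ and $\Omega_{\fs'}=0$ for $\fs'\neq\fs$.
The integer $c_\fs$ is odd and independent of $q$.
Choose a prime $q>k+1$ which does not divide $2anc_\fs$.
The coefficient of $h^{k+1}$ in the second sum in \eqref{Eq_Vanishing} is $\pm ac_\fs/n\ne0$ in $\F_q$.
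This is a contradiction.

It remains to determine the image.
Along any loop the signs $\varsigma_j$ in Definition~\ref{Def_Omega} alternate.
Hence $\Omega_\fs(-1)=0$; that is, $1+t$ divides $\Omega_\fs$.
Conversely, for any $\fs$, Doan and Walpuski construct a loop which meets no wall other than $\sW^\fs$ and crosses it twice, at spinors whose degrees differ by one.
This is \cite[Proposition 9.7 and the end of Section 9]{DW}, and the construction makes no use of $b_1(M)$.
On this loop, $\Omega_\fs=\pm(1+t)t^d$ for some $d$, and the other polynomials vanish.
Applying a gauge transformation $u$ of $E$ to the loop replaces $d$ by $d+d(u)$.
Every integer occurs as $d(u)$, so the polynomials of these loops generate $\bigoplus_\fs(1+t)\Z[t^{\pm1}]$.

If $H_1(M,\Z_2)=0$, then $b_1(M)=0$ and there is only one spin structure.
Condition (2) then reduces to $\Omega\ne0$, which proves Theorem~\ref{Thm_Main}.
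\end{proof}

\appendix
\section{The zero set of the moment map}

The following is a special case of the description of nilpotent orbit closures by Kraft and Procesi \cite{KP}, combined with the semi-simplicity of zeros of the real moment map \cite{Kin}.
We include a direct proof.

\begin{prop}\label{Prop_MomentMap}
Suppose that $\mu(\Phi)=0$ at a point of $M$.
If $V_0=0$ or $V_0=\CC$, then $\Phi=0$ at this point.
If $V_0=E$, then $\Phi_i=0$ for $i\ge1$, and $\Phi_0=\psi\otimes e$ for some $\psi\in\bS$ and $e\in V_1$.
\end{prop}

\begin{proof}
Identify $S=\CC^2$ and write $\Phi_i=(\xi_i,\eta_i^*)$ with $\xi_i\colon V_i\to V_{i+1}$ and $\eta_i\colon V_{i+1}\to V_i$.
Set $\xi_m=\eta_m=0$.
The equation $\mu(\Phi)=0$ says that, for $1\le i\le m$,
\[
\xi_{i-1}\eta_{i-1}=\eta_i\xi_i\quad\text{and}\quad\xi_{i-1}\xi_{i-1}^*+\eta_i\eta_i^*=\xi_i^*\xi_i+\eta_{i-1}^*\eta_{i-1}.
\]
Call a collection of subspaces $U_i\subset V_i$ \textbf{invariant} if all $\xi_i$ and $\eta_i$ preserve it and $U_0\in\{0,V_0\}$.
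Then $U^\perp$ is invariant as well.
To see this for $U_0=0$, pair the second equation with the orthogonal projection onto $U_i$ and sum over $i$.
The result says that the components of all maps from $U^\perp$ to $U$ have norm zero.
For $U_0=V_0$, apply the same argument to $U^\perp$ and the adjoint maps.

Suppose that $V_0=0$.
Set $U_i=\im(\eta_i\cdots\eta_{m-1})$ for $i<m$, and $U_m=0$.
By the first equation, $\xi_i$ vanishes on $U_i$, so $U$ is invariant.
Since $U^\perp$ contains $V_m$, we have $\im\eta_{m-1}\subset U\cap U^\perp=0$.
The second equation then gives $\xi_{m-1}=0$.
By induction on $m$, $\Phi=0$.

In general, the subspaces $\ker(\eta_0\cdots\eta_{i-1})$ for $i\geq 1$ form an invariant collection with $U_0=0$.
It splits off, and $\Phi$ vanishes on it by the previous paragraph.
The same holds for the orthogonal complement of the invariant collection $\im(\xi_{i-1}\cdots\xi_0)$.
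We may thus assume that every $\eta_0\cdots\eta_{i-1}$ is injective and every $\xi_{i-1}\cdots\xi_0$ is surjective.
By the first equation, their composition is $N^i$ with $N=\eta_0\xi_0$.
Hence $V_i\cong\im N^i$ and $N^{m+1}=0$.

If $\dim V_0=1$, then $N=0$ and $\Phi=0$.
If $\dim V_0=2$, then $N^2=0$, so $V_i=0$ for $i\ge2$ and $\dim V_1\le1$.
We are left with the moment map of the Seiberg--Witten equation with two spinors.
Its zeros are the complex multiples of elements of $\bS$ \cite[Proposition A.1]{DW}.
\end{proof}

\begin{thebibliography}{Lim04}

\bibitem[APS76]{APS} M. F. Atiyah, V. K. Patodi, and I. M. Singer. \emph{Spectral asymmetry and Riemannian geometry. III}. Math. Proc. Cambridge Philos. Soc. 79 (1976), 71--99.

\bibitem[BH98]{BH} H. U. Boden and C. M. Herald. \emph{The $\mathrm{SU}(3)$ Casson invariant for integral homology $3$--spheres}. J. Differential Geom. 50 (1998), 147--206.

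\bibitem[BZ20]{BZ} S. Bai and B. Zhang. \emph{Equivariant Cerf theory and perturbative $\mathrm{SU}(n)$ Casson invariants}. arXiv:2009.01118.

\bibitem[DS11]{DS} C. De Lellis and E. Spadaro. \emph{$Q$--valued functions revisited}. Mem. Amer. Math. Soc. 211 (2011), no. 991.

\bibitem[DW21]{DW} A. Doan and T. Walpuski. \emph{On the existence of harmonic $\Z_2$ spinors}. J. Differential Geom. 117 (2021). arXiv:1710.06781. Numbers refer to the version dated 2018-04-24.

\bibitem[EKL20]{EKL} T. Ekholm, P. Kucharski, and P. Longhi. \emph{Physics and geometry of knots-quivers correspondence}. Comm. Math. Phys. 379 (2020), 361--415.

\bibitem[GW09]{GW} D. Gaiotto and E. Witten. \emph{$S$--duality of boundary conditions in $\mathcal N=4$ super Yang--Mills theory}. Adv. Theor. Math. Phys. 13 (2009), 721--896.

\bibitem[HP24]{HP} S. He and G. J. Parker. \emph{$\Z_2$--harmonic spinors and $1$--forms on connected sums and torus sums of $3$--manifolds}. arXiv:2407.10922.

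\bibitem[HW15]{HW} A. Haydys and T. Walpuski. \emph{A compactness theorem for the Seiberg--Witten equation with multiple spinors in dimension three}. Geom. Funct. Anal. 25 (2015), 1799--1821.

\bibitem[Kin94]{Kin} A. D. King. \emph{Moduli of representations of finite-dimensional algebras}. Quart. J. Math. 45 (1994), 515--530.

\bibitem[KP79]{KP} H. Kraft and C. Procesi. \emph{Closures of conjugacy classes of matrices are normal}. Invent. Math. 53 (1979), 227--247.

\bibitem[Lim00]{Lim1} Y. Lim. \emph{Seiberg--Witten invariants for $3$--manifolds in the case $b_1=0$ or $1$}. Pacific J. Math. 195 (2000), 179--204.

\bibitem[Lim04]{Lim2} Y. Lim. \emph{Defining an $\mathrm{SU}(3)$--Casson/$\mathrm U(2)$--Seiberg--Witten integer invariant for integral homology $3$--spheres}. arXiv:math/0411024.

\bibitem[LPZ26]{LPZ} Y. Li, D. Parise, and Y. Zhang. \emph{On the regularity of branching loci for $\Z_2$--harmonic spinors}. arXiv:2611.21174.

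\bibitem[Oht96]{Oht} T. Ohtsuki. \emph{A polynomial invariant of rational homology $3$--spheres}. Invent. Math. 123 (1996), 241--257.

\bibitem[Par23]{Par} G. J. Parker. \emph{Deformations of $\Z_2$--harmonic spinors on $3$--manifolds}. arXiv:2301.06245.

\bibitem[Tak15]{Tak} R. Takahashi. \emph{The moduli space of $S^1$--type zero loci for $\Z/2$--harmonic spinors in dimension $3$}. arXiv:1503.00767.

\bibitem[Tau14]{Tau} C. H. Taubes. \emph{The zero loci of $\Z/2$ harmonic spinors in dimension $2$, $3$ and $4$}. arXiv:1407.6206.

\bibitem[Uhl82]{Uhl} K. K. Uhlenbeck. \emph{Connections with $L^p$ bounds on curvature}. Comm. Math. Phys. 83 (1982), 31--42.

\end{thebibliography}
\end{document}
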